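# A short proof of linear response for the Liverani–Saussol–Vaienti maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Korepanov's linear response theorem for intermittent maps. It covers all $\alpha\in(0,1)$ and includes the bound $|\partial_\alpha\rho_\alpha(x)|\le Kx^{-\alpha}(1-\log x)$. We show that $(2x)^\alpha\rho_\alpha(x)$ is a bounded holomorphic function of $\alpha$ and $\alpha\log 2x$, using one telescoping sum and the Fredholm alternative. Cauchy's estimate then gives the theorem, together with its analogue for derivatives of every order.

## 1. Introduction

For $\alpha\in(0,1)$ let

$$
T_\alpha(x)=\begin{cases}x\,(1+(2x)^\alpha), & 0\le x\le 1/2,\\ 2x-1, & 1/2<x\le 1.\end{cases}
$$

This map has a unique absolutely continuous invariant probability measure $\nu_\alpha$ [LSV]. We denote its density by $\rho_\alpha$. We use no other fact about the dynamics of $T_\alpha$.

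**Theorem A** (Korepanov [K, Theorems 1.1 and 1.2]). *The density has a version for which $\rho_\alpha(x)$ and $\partial_\alpha\rho_\alpha(x)$ exist and are jointly continuous on $(0,1)\times(0,1]$. For each $[\alpha_-,\alpha_+]\subset(0,1)$ there is $K$ such that*

$$
\rho_\alpha(x)\le Kx^{-\alpha},\qquad |\partial_\alpha\rho_\alpha(x)|\le Kx^{-\alpha}(1-\log x)
$$

*for all $\alpha\in[\alpha_-,\alpha_+]$ and $x\in(0,1]$. If $\varphi\in L^q[0,1]$ with $q>(1-\alpha_+)^{-1}$, then $\alpha\mapsto\int\varphi\,d\nu_\alpha$ is continuously differentiable on $[\alpha_-,\alpha_+]$. In particular, for $\varphi\in C^1[0,1]$ it is continuously differentiable on $(0,1)$.*

### Previous work

- Korepanov [K] induces on $[1/2,1]$ and proves a response theorem for the induced map by distortion bounds and coupling in $C^1$ and $C^2$. Checking its hypotheses and returning to $T_\alpha$ takes seven lemmas on backward orbits and their derivatives in $x$ and $\alpha$.
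- Baladi and Todd [BT] independently proved the statement for $L^q$ observables, with a response formula and including $\alpha=0$. They use invariant cones and Gouëzel's refined estimates on decay of correlations. They remark that their approach should extend to higher derivatives.
- Bahsoun and Saussol [BS] give a shorter inducing argument for differentiability in a weighted $C^0$ norm, which also covers $\alpha\ge1$. It uses the spectral gap of the induced map and quotes the orbit estimates of [K].

Later papers treat related families and the transition at $\alpha=1$ [L, DGS, E, A]. To my knowledge they do not shorten the proof of Theorem A. Korepanov, Wei and Wormell [KWW] show that $\rho_\alpha(x)$ is real-analytic in $x$ for each fixed $\alpha$.

### What is new

We prove the following statement directly.

**Theorem B.** *Let $a\in(0,1)$ and*

$$
S=\{u\in\mathbb C:\ \operatorname{Re}u<1,\ |\operatorname{Im}u|<a\}.
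$$

*There are an open disc $D\subset\mathbb C$ centred at $a$ and a bounded holomorphic function $\Psi$ on $D\times S$ such that, for every real $\alpha\in D$,*

$$
\rho_\alpha(x)=(2x)^{-\alpha}\,\Psi(\alpha,\ \alpha\log 2x)\qquad\text{for a.e. }x\in(0,1].
$$

**Corollary C.** *The density has a version that is jointly real-analytic on $(0,1)\times(0,1]$. For each $[\alpha_-,\alpha_+]\subset(0,1)$ there is $C$ such that*

$$
|\partial_\alpha^k\rho_\alpha(x)|\le C^{k+1}\,k!\;x^{-\alpha}(1-\log x)^k
$$

*for all $k\ge0$, $\alpha\in[\alpha_-,\alpha_+]$ and $x\in(0,1]$. If $\varphi\in L^q[0,1]$ with $1<q\le\infty$, then $\alpha\mapsto\int\varphi\,d\nu_\alpha$ is $C^\infty$ on $(0,1-1/q)$.*

Corollary C contains Theorem A: take $k=0,1$, and note that $q>(1-\alpha_+)^{-1}$ means $\alpha_+<1-1/q$. To my knowledge, Theorem B, the analyticity in $\alpha$ and the bounds for $k\ge2$ are new.

The main contribution is the proof. It needs no orbit asymptotics, distortion bounds, cones, coupling or rates of mixing, and it never differentiates an iterate of the map. Its tools are basic complex analysis and the Fredholm alternative: if $A$ is a compact operator on a Banach space and $I-A$ is injective, then $I-A$ has a bounded inverse.

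Several ingredients have a history.

- Compactness of transfer operators on holomorphic functions goes back to Ruelle [Rue].
- Summing the neutral branch separately is the operator form of inducing, as in Prellberg–Slawny [PS] and Rugh [Rug].
- Our coordinate is, up to a shift, the logarithm of the variable $x^\alpha$ used in [KWW].
- The telescoping bound is a complex relative of the density estimates in [T, LSV].

What we add is that, in this coordinate, one half-strip and one Banach space work for all *complex* $\alpha$ near $a$. Every estimate on derivatives then follows from a supremum bound.

## 2. Proof of Theorem B

### Step 1. A change of coordinate

Let $\alpha\in(0,1)$ be real. For $x\in(0,1]$, let $y\in(0,1/2]$ be its preimage under the left branch. The transfer operator of $T_\alpha$ is

$$
L_\alpha f(x)=\frac{f(y)}{1+(1+\alpha)(2y)^\alpha}+\frac12 f\Big(\frac{1+x}2\Big).
$$

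It is positive and preserves integrals over $[0,1]$. Moreover,

$$
f\in L^1,\quad L_\alpha f=f\qquad\Longrightarrow\qquad f=\Big(\int_0^1 f\,dx\Big)\rho_\alpha\quad\text{a.e.}\tag{1}
$$

Indeed, we may assume that $f$ is real. Then $|f|\le L_\alpha|f|$, and both sides have the same integral, so they are equal. Thus $|f|\pm f$ are nonnegative invariant densities. By uniqueness of $\nu_\alpha$, they are multiples of $\rho_\alpha$.

Put $u=\alpha\log 2x$. To a bounded continuous function $\psi$ on $(-\infty,1)$ we associate the integrable function

$$
\widehat\psi(x)=(2x)^{-\alpha}\psi(\alpha\log 2x)=e^{-u}\psi(u),\qquad x\in(0,1].
$$

Define

$$
F_\alpha(v)=v+\alpha\log(1+e^v),\qquad
w_\alpha(v)=\frac{(1+e^v)^\alpha}{1+(1+\alpha)e^v},\qquad
H_\alpha(u)=\alpha\log\big(1+\tfrac12e^{u/\alpha}\big).
$$

The left preimage $y$ has coordinate $v=\alpha\log 2y$, which satisfies $F_\alpha(v)=u$. We write $v=G_\alpha(u)$. The right preimage $(1+x)/2$ has coordinate $H_\alpha(u)$. Set

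$$
N_\alpha\psi=(w_\alpha\psi)\circ G_\alpha,\qquad
R_\alpha\psi=\tfrac12\,e^{-H_\alpha}\cdot(\psi\circ H_\alpha).
$$

Since $e^{-v}=e^{-u}(1+e^v)^\alpha$, substitution gives

$$
(\widehat\psi-L_\alpha\widehat\psi)(x)=e^{-u}(\psi-N_\alpha\psi)(u)-R_\alpha\psi(u).\tag{2}
$$

The substitution $x=e^{s/\alpha}$ also gives

$$
\int_0^1\widehat\psi\,dx=m_\alpha(\psi):=\frac{2^{-\alpha}}{\alpha}\int_{-\infty}^0e^{(1/\alpha-1)s}\,\psi(s+\alpha\log2)\,ds.\tag{3}
$$

### Step 2. The two branches for complex $\alpha$

Fix $a$ and $S$ as in Theorem B. Logarithms and powers take their principal values. The disc $D$ is centred at $a$ and will be shrunk finitely many times. From the start we require

$$
\overline D\subset\{|\alpha-\tfrac12|<\tfrac12\}=\{\operatorname{Re}(1/\alpha)>1\}.
$$

In particular, $|\alpha|<1$ and $|\operatorname{Im}\alpha|<a$ on $D$.

**Lemma 1.** *If $D$ is small enough, there are $c>0$ and a compact set $Q\subset S$ such that, for all $\alpha\in D$:*

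(i) *$F_\alpha$ is injective on $S$ and $F_\alpha(S)\supset S$, so that $G_\alpha=F_\alpha^{-1}$ maps $S$ into $S$;*

(ii) *$|w_\alpha(G_\alpha(u))|\le1-c\,|e^u|$ for all $u\in S$;*

(iii) *$H_\alpha(S)\subset Q$.*

*The functions $G$, $w$ and $H$ are holomorphic on $D\times S$.*

*Proof.* For $v\in\overline S$ put $t=e^v$ and $\ell(v)=\log(1+t)$. Then $|t|\le e$ and $|\arg t|\le a<\pi/3$, so $\operatorname{Re}t\ge|t|/2$. We have

$$
\ell=\int_0^1\frac{t\,ds}{1+st}=\int_0^1\frac{t+s|t|^2}{|1+st|^2}\,ds,\qquad 1\le|1+st|\le4.
$$

Therefore

$$
|\ell|\le|t|,\qquad \operatorname{Re}\ell\ge\frac{|t|}{32},\qquad
\pm\operatorname{Im}\ell\ge\frac{|t|\sin a}{16}\quad\text{if }\operatorname{Im}v=\pm a.\tag{4}
$$

(i) We have $|\alpha\ell-a\ell|\le|\alpha-a|\,|t|$. So for small $D$, (4) gives $\operatorname{Re}(\alpha\ell)>0$ on $\overline S$, and $\pm\operatorname{Im}(\alpha\ell)>0$ when $\operatorname{Im}v=\pm a$. Thus $F_\alpha=\mathrm{id}+\alpha\ell$ pushes each of the three sides of $S$ outwards, and $F_\alpha(\partial S)\cap S=\emptyset$.

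On the convex set $\overline S$ we have $|\ell'|=|t/(1+t)|\le1$, so

$$
|F_\alpha(v)-F_\alpha(v')|\ge(1-|\alpha|)\,|v-v'|.
$$

Hence $F_\alpha$ is injective, $F_\alpha'\ne0$, and $F_\alpha(\overline S)$ is closed. The set $S\cap F_\alpha(S)=S\cap F_\alpha(\overline S)$ is therefore both open and closed in $S$. It is nonempty, because $F_\alpha(v)-v\to0$ as $v\to-\infty$ along the real axis. So it equals $S$. The implicit function theorem shows that $G$ is holomorphic on $D\times S$.

(ii) For small $D$ we have $\operatorname{Re}((1+\alpha)t)>0$. So $\log w_\alpha=\alpha\ell-\log(1+(1+\alpha)t)$ is holomorphic on $D\times S$, and

$$
|\partial_\alpha\log w_\alpha|=\Big|\ell-\frac{t}{1+(1+\alpha)t}\Big|\le2|t|.
$$

Since $|1+(1+a)t|\ge|1+t|$, we also have

$$
\log|w_a|\le-(1-a)\operatorname{Re}\ell\le-(1-a)|t|/32.
$$

Put $\kappa=(1-a)/64$. For small $D$ it follows that $|w_\alpha(v)|\le e^{-\kappa|t|}\le1-\kappa|t|/2$. If $u=F_\alpha(v)$, then $|e^u|=|t|\,|e^{\alpha\ell}|\le e^e|t|\le16|t|$. So we may take $c=\kappa/32$.

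(iii) For $u\in S$, the point $\frac12e^{u/a}$ lies in the compact sector

$$
Z=\{re^{i\theta}:\ 0\le r\le\tfrac12e^{1/a},\ |\theta|\le1\}.
$$

For $z\in Z$ we have $|\arg(1+z)|<1$ and $1\le|1+z|<e^{1/a}$, since $e^{1/a}>2$. So $a\log(1+Z)$ is a compact subset of $S$ containing $H_a(S)$. Let $Q\subset S$ be a compact neighbourhood of it.

On $D\times S$ we have $|e^{u/\alpha}|\le \mathrm{const}\cdot e^{\operatorname{Re}u}$, so $\partial_\alpha e^{u/\alpha}=-\alpha^{-2}ue^{u/\alpha}$ is bounded. Hence $e^{u/\alpha}\to e^{u/a}$ uniformly on $S$ as $\alpha\to a$. For small $D$, therefore, $H$ is holomorphic on $D\times S$ and takes values in $Q$. ∎

### Step 3. Summing the neutral branch

Let $B$ be the Banach space of bounded holomorphic functions on $S$, with the supremum norm. By Lemma 1, the formulas of Step 1 define operators $N_\alpha$ and $R_\alpha$ on $B$ for all $\alpha\in D$.

**Lemma 2.** *For $\alpha\in D$ there is a linear operator $E_\alpha$ on $B$, of norm at most $1/c$, such that $\psi=E_\alpha\eta$ solves*

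$$
e^{-u}(\psi-N_\alpha\psi)(u)=\eta(u).\tag{5}
$$

*For each $\eta\in B$, the function $(E_\alpha\eta)(u)$ is holomorphic on $D\times S$.*

*Proof.* Put $u_n=G_\alpha^n(u)$ and $W_n=\prod_{j=1}^nw_\alpha(u_j)$, with $W_0=1$. Define

$$
E_\alpha\eta(u)=\sum_{n\ge0}W_n\,e^{u_n}\,\eta(u_n).
$$

Lemma 1(ii), applied at $u_n$, gives

$$
c\,|W_ne^{u_n}|\le|W_n|-|W_{n+1}|.
$$

The right side telescopes. So the series converges absolutely, and its partial sums are bounded by $\|\eta\|/c$. They are holomorphic on $D\times S$, hence so is their limit, by Montel's theorem. The term $n=0$ is $e^u\eta(u)$, and the remaining terms add up to $N_\alpha E_\alpha\eta(u)$. This is (5). ∎

### Step 4. The Fredholm alternative

Formula (3) defines a functional $m_\alpha$ on $B$ for all $\alpha\in D$. It is bounded uniformly in $\alpha$, because $\inf_D\operatorname{Re}(1/\alpha)>1$. Let $\mathbf 1$ be the constant function, and put

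$$
A_\alpha\psi=E_\alpha\big(R_\alpha\psi-m_\alpha(\psi)\mathbf 1\big).
$$

*The operator $A_\alpha$ is compact.* By Lemma 1(iii), $\|R_\alpha\psi\|\le\mathrm{const}\cdot\sup_Q|\psi|$, uniformly in $\alpha$. By Montel's theorem, every bounded sequence in $B$ has a subsequence converging uniformly on $Q$. So $R_\alpha$ is compact. The term involving $m_\alpha$ has rank one, and $E_\alpha$ is bounded.

*The families $E_\alpha$ and $A_\alpha$ are holomorphic in operator norm.* Let $M_\alpha$ be any of $E_\alpha$, $R_\alpha$ and $\psi\mapsto m_\alpha(\psi)\mathbf 1$. These operators are uniformly bounded, and $(M_\alpha\psi)(u)$ is holomorphic on $D\times S$ for each $\psi\in B$. Let $\delta$ be the radius of $D$. By Cauchy's estimate, the $k$-th Taylor coefficient in $\alpha-a$ is an operator on $B$ of norm at most $\delta^{-k}\sup_D\|M_\alpha\|$. So the Taylor series converges in operator norm on $D$.

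*Solutions of the following equation are invariant densities.* For real $\alpha\in D$, $\psi\in B$ and $\lambda\in\mathbb C$,

$$
(I-A_\alpha)\psi=\lambda E_\alpha\mathbf 1\qquad\Longrightarrow\qquad\widehat\psi=\lambda\rho_\alpha\quad\text{a.e.}\tag{6}
$$

Indeed, the hypothesis says that $\psi=E_\alpha\big(R_\alpha\psi+(\lambda-m_\alpha(\psi))\mathbf 1\big)$. By (5) and (2),

$$
\widehat\psi-L_\alpha\widehat\psi=\lambda-m_\alpha(\psi)\qquad\text{on }(0,1].
$$

The left side has integral zero and the right side is constant, so both vanish. Now (1) and (3) give (6).

Take $\alpha=a$ and $\lambda=0$ in (6). Every $\psi\in\ker(I-A_a)$ then vanishes on the negative real axis, and hence on $S$. By the Fredholm alternative, $I-A_a$ is invertible. After shrinking $D$, the Neumann series shows that $(I-A_\alpha)^{-1}$ exists and is bounded and holomorphic on $D$. Hence

$$
\Psi(\alpha,\cdot)=(I-A_\alpha)^{-1}E_\alpha\mathbf 1
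$$

defines a bounded holomorphic function on $D\times S$. Applying (6) with $\lambda=1$ proves Theorem B. ∎

## 3. Proof of Corollary C, and hence of Theorem A

By Theorem B, each $\rho_\alpha$ has a continuous version on $(0,1]$. This version is unique, so the formulas obtained from different $a$ agree where they overlap. They show that $\rho_\alpha(x)$ is jointly real-analytic.

Fix $a$, with $D$ and $\Psi$ as in Theorem B. Choose $r>0$ smaller than $a$, than $1-\log2$, and than half the radius of $D$. Let $\alpha\in(a-r,a+r)$ and $x\in(0,1]$, and consider complex $\beta$ with

$$
|\beta-\alpha|\le\frac r{1-\log x}.
$$

Then $\beta\in D$. Since $|\log2x|\le1-\log x$, the point $\beta\log2x$ is within $r$ of the real number $\alpha\log2x\le\log2$, so it lies in $S$. Thus

$$
\beta\mapsto(2x)^{-\beta}\,\Psi(\beta,\beta\log2x)
$$

is holomorphic on this disc, with modulus at most $e^r\|\Psi\|_\infty\,x^{-\alpha}$. Cauchy's estimate gives

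$$
|\partial_\alpha^k\rho_\alpha(x)|\le e^r\|\Psi\|_\infty\;k!\;r^{-k}\,x^{-\alpha}(1-\log x)^k .
$$

Finitely many intervals $(a-r,a+r)$ cover $[\alpha_-,\alpha_+]$, which proves the stated bound.

Finally, let $\varphi\in L^q$ and $[\alpha_-,\alpha_+]\subset(0,1-1/q)$. The exponent $p$ conjugate to $q$ satisfies $p\alpha_+<1$. By Hölder's inequality, $|\varphi(x)|\,x^{-\alpha_+}(1-\log x)^k$ is integrable for every $k$. Up to a constant, it dominates $|\varphi\,\partial_\alpha^k\rho_\alpha|$ for all $\alpha\in[\alpha_-,\alpha_+]$. We may therefore differentiate $\int\varphi\rho_\alpha\,dx$ under the integral sign any number of times. ∎

## 4. Scope

The proof uses the analyticity of the two branches of $T_\alpha$. It does not recover the auxiliary results of [K] and [BS] for general maps of finite smoothness. Nor does it treat the endpoint $\alpha=0$ of [BT] or the range $\alpha\ge1$ of [BS]. None of these is part of Theorem A.

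The discs in Section 3 shrink as $x\to0$. This is why Corollary C asserts only smoothness, and not analyticity, of $\alpha\mapsto\int\varphi\,d\nu_\alpha$ for general $\varphi\in L^q$.
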